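\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Topological expansion of the $\beta$-ensemble model on complex
contours: quantum curves as large $N$ limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chekhov, Eynard and Marchal attached to a Schr\"odinger equation with a
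polynomial potential a formal solution of the loop equations of the
$\beta$-ensemble at fixed $\hbar$. We prove that this solution is the actual
large $N$ expansion of the eigenvalue integral. The potential is a complex
polynomial of any degree, and the system of cuts and the proportions of
eigenvalues on them are arbitrary. Outside a set of couplings of arbitrarily
small measure, all cumulants of the power sums of the eigenvalues are given to
all orders by the sectorwise recursion on one of the quantum curves with the
prescribed filling fractions. No positivity or regularity is assumed. The proof
rests on exact equations of infinite order, valid at finite $N$, that quantize
the filling fractions. When the eigenvalue density of a curve is positive, which
is the case for generic potentials at weak coupling, we show that the integral
selects this curve, with no exceptional set. We also prove the conjecture of
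Chekhov, Eynard and Marchal on the singular part of $\F_0$ on the weak-coupling
branch, and we find the local singularities of $\F_0$ on all other branches.
\end{abstract}

\tableofcontents

\section{Introduction}

Schr\"odinger operators now serve as ``quantum spectral curves'' in several
parts of mathematical physics, from supersymmetric gauge theory \cite{NS} to
refined topological strings \cite{ACDKV}. A recursion produces from such a curve
a tower of correlation functions, and one expects this tower to be the asymptotic
series of a multiple integral. In this paper, we prove this for the integrals for
which the recursion was invented,
\[
Z_N=\int_{\A_1^{N_1}\times\dots\times\A_d^{N_d}}
\prod_{i<j}(\lambda_i-\lambda_j)^{2\beta}\prod_{i=1}^N e^{-V(\lambda_i)}\,d\lambda_i .
\]
Here $V$ is a complex polynomial of degree $d+1$, and the contours $\A_a$ join
its Stokes sectors.

The recursion on algebraic curves is that of Eynard and Orantin \cite{EO}, and
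its version for arbitrary $\beta$ is due to Chekhov and Eynard \cite{CE}.
Chekhov, Eynard and Marchal \cite{CEM1,CEM} resummed the latter at a fixed value
of $\hbar\propto(\sqrt\beta-1/\sqrt\beta)/N$ and found that the curve becomes a
Schr\"odinger equation. Fixing both $\hbar$ and the filling fractions
$\eps_a=\beta N_a$ while $N\to\infty$ means that $\beta$ is of order $1/N$. In
\cite{CEM}, the existence of the expansion and the invertibility of the matrix of
$\A$-periods are assumptions. That paper ends with the conjecture that the
singular part of the leading free energy $\F_0$ is a sum of integrals of
$\log\Gamma$.

For fixed $\beta$ and real off-critical potentials, the expansion was established
by Borot and Guionnet \cite{BG1,BG2}. For $\beta\sim1/N$ on the real line, the
limiting density was studied in \cite{ABG}, and Dworaczek Guera \cite{DG}
obtained all orders, for linear statistics with a class of confining potentials
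and for $\log Z_N$ with bounded perturbations of $x^2$. These works treat
positive measures. Guionnet, Kozlowski and Little \cite{GKL} allow complex
potentials, for a fixed even exponent of the Vandermonde determinant and under a
one-cut regularity hypothesis. The obstacle in the complex case is cancellation.
The integral can be exponentially smaller than the integral of the modulus, and
the a priori bounds needed to iterate the loop equations are then lost.

Our main result is Theorem~\ref{thmain}. For every degree, every system of cuts
and all limiting proportions $N_a/N$, the cumulants of the power sums are given
to all orders by the recursion of \cite{CEM}, outside a set of couplings
$(V,\beta N)$ of arbitrarily small measure. Some exceptional set is unavoidable,
since $Z_N$ has zeros. Several curves have the same potential and filling
fractions, and the theorem says that one of finitely many of them applies. It
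does not say which one, nor that the choice is independent of $N$. We settle this
point when there is a curve with a positive eigenvalue density
(Theorem~\ref{thpos}). Such curves exist for generic potentials at weak coupling,
and on this branch we prove the conjecture on $\F_0$ (Theorem~\ref{thweak}).

The main tool is a closed system of $d-1$ equations for $Z_N$. The average of
$\prod_i(x-\lambda_i)^{-\beta}$ obeys a Schr\"odinger equation whose coefficients
contain derivatives in the couplings, see \cite{ACDKV}. Stokes data of such
equations are known in conformal field theory as Verlinde operators
\cite{GT,Ga}. We show that they are \emph{local}: they involve $Z_N$ only within
a distance $O(1/N)$ of the given couplings. On the other hand, the zeros of $Z_N$
are so sparse that most couplings are at a distance at least $N^{-2/3}$ from
them. The gap between these two scales replaces positivity. The use of
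subharmonic functions to locate logarithmic derivatives on a characteristic
variety goes back to the work of Bergkvist and Rullg{\aa}rd \cite{BR} on
equations of finite order.

The paper is organized as follows. In Sec.~\ref{seccurve}, we describe cuts,
quantum curves and filling fractions. The exact equations are derived in
Sec.~\ref{secexact}. In Sec.~\ref{seccorr}, we solve them formally and compare
the solution with the recursion of \cite{CEM}. The main theorem is proved in
Sec.~\ref{secmain}, positive curves are treated in Sec.~\ref{secpos}, and the
free energy in Sec.~\ref{secfree}. Three proofs are placed in the appendices.

\section{Schr\"odinger equation and quantum curves}\label{seccurve}

\subsection{Stokes sectors, cuts and sheets}

Let $d\ge2$. After an affine change of variable, the potential is
\begin{equation}\label{V}
V(x)=\frac{x^{d+1}}{d+1}+\sum_{m=1}^{d-1}t_m\frac{x^m}{m},
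\end{equation}
with \emph{times} $t\in\C^{d-1}$. The Stokes sectors are
$S_j=\{|\arg x-\pi\frac{j-1}{d+1}|<\frac{\pi}{2d+2}\}$, $j\bmod 2d+2$. Thus
$\Re V\to+\infty$ in the odd sectors and $\Re V\to-\infty$ in the even ones.

\begin{definition}
A \emph{system of cuts} consists of $d$ disjoint smooth oriented simple curves
$\A_1,\dots,\A_d$. Each end of each curve goes to infinity with a limiting
tangent direction inside an odd sector, and the curves are the edges of a tree
whose vertices are the $d+1$ odd sectors.
\end{definition}

Put $\A=\bigcup_a\A_a$. The complement of $\A$ has $d+1$ components $D_\alpha$,
the \emph{sheets}, and $D_\alpha$ contains the infinity $\infty_\alpha$ of
exactly one even sector $S_\alpha$. We label by $+$ and $-$ the sheets on the
left and on the right of a cut. The region at infinity between two consecutive
cuts in the same odd sector is a \emph{corner}. There are $2d-(d+1)=d-1$ corners.
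For a corner $e$ of the sheet $D_\alpha$, we choose a simple path
$\cC_e\subset D_\alpha\setminus\{0\}$ from $\infty_\alpha$ to $e$. Only the
isotopy class of the system matters for the integral. Except when we discuss
eigenvalue densities, we take all cuts and paths to end along rays from the
origin, with different rays for different cuts and corners.

Fix a determination of $\log x$ in $S_\alpha$. Let $\ell_\alpha(x,y)$ be the
branch of $\log(x-y)$ on $D_\alpha\times\A$ for which
$\ell_\alpha(x,y)-\log x\to0$ at $\infty_\alpha$. Continuing $\log x$ along
$\cC_e$, we obtain integers $n_{ea}$ such that
\begin{equation}\label{nea}
\ell_\alpha(x,y)-\log x\longrightarrow 2\pi i\,n_{ea},\qquad x\to e,\quad y\in\A_a .
\end{equation}
The number $n_{ea}$ depends only on the side of $\cC_e$ on which $\A_a$ lies, and
its two values differ by one. Therefore, if $\A_a$ and $\A_b$ bound the corner
$f$, then
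\begin{equation}\label{unit}
n_{ea}-n_{eb}=\pm\delta_{ef}.
\end{equation}
In particular, the linear map
$(\eps_a)\mapsto\bigl(\sum_a\eps_a,(\sum_an_{ea}\eps_a)_e\bigr)$ is invertible.

\subsection{Quantum curves and filling fractions}

Define monic polynomials $v_m$ of degree $d-1-m$ by
$\frac{V'(x)-V'(y)}{x-y}=\sum_{m=0}^{d-1}v_m(x)y^m$. Following \cite{CEM}, we
consider the equation
\begin{equation}\label{Schr}
\hbar^2\psi''=U\psi,\qquad U=\frac{V'^2}{4}-\frac{\hbar V''}{2}-P,\qquad
P=\eps\, v_0+\sum_{m=1}^{d-1}p_mv_m .
\end{equation}
We need only $\hbar$ close to $-1$. Let $\psi_\alpha$ be the solution with
$\psi_\alpha\sim e^{-V/2\hbar}x^{\eps/\hbar}$ at $\infty_\alpha$. The sectorwise
resolvent is $\om_\alpha=V'/2+\hbar\psi_\alpha'/\psi_\alpha$.

By a \emph{curve} we mean a point $(t,p,\eps)\in\C^{2d-1}$, with $\hbar=-1$.
Curves correspond bijectively to the polynomials $U=x^{2d}/4+O(x^{2d-2})$. The
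function $\varphi_\alpha=e^{-V/2}\psi_\alpha$ satisfies
\begin{equation}\label{phi}
\varphi''+V'\varphi'+P\varphi=0 .
\end{equation}
The product $x^\eps\varphi_\alpha$ tends to $1$ in the sector formed by
$S_\alpha$ and its two neighbours, and it has a finite limit in every odd sector.
These limits are uniform in closed subsectors and locally uniform in the
parameters \cite{Si}. We denote the limit at the end of $\cC_e$ by
$T_e(t,p,\eps)$. It is an entire function. If it is not zero and $\cC_e$ avoids
the zeros of $\psi_\alpha$, then
\begin{equation}\label{Tint}
T_e=\exp\Bigl(-\int_{\cC_e}\bigl(\om_\alpha-\eps/x\bigr)dx\Bigr).
\end{equation}

\begin{definition}
A curve has the \emph{filling fractions} $\eps_1,\dots,\eps_d$ if
$\sum_a\eps_a=\eps$ and
\begin{equation}\label{ff}
T_e(t,p,\eps)=c_e:=\exp\Bigl(-2\pi i\sum_an_{ea}\eps_a\Bigr)\quad\text{for every corner }e .
\end{equation}
It is \emph{nondegenerate} if $\det(\partial T_e/\partial p_m)\ne0$. We let $\Q$
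be the set of nondegenerate curves with all $T_e\neq0$.
\end{definition}

Condition \eqref{ff} says that
$\varphi_\alpha(x)\sim\exp(-\sum_a\eps_a\ell_\alpha(x,y_a))$ at every end of
$D_\alpha$, for any fixed $y_a\in\A_a$. Along $\A_a$, the difference
$\ell_+(x,y_b)-\ell_-(x,y_b)$ is constant for $b\ne a$ and jumps by $-2\pi i$ for
$b=a$. Hence the limits of $\psi_+/\psi_-$ at the end and at the beginning of
$\A_a$ have the ratio
\begin{equation}\label{X}
X_a=e^{2\pi i\eps_a}.
\end{equation}
So the $\eps_a$ are the $\A$-periods of the resolvent, defined up to integers as
in \cite{CEM}. Nondegeneracy is the assumption made there that the $\A$-periods
of the first kind functions $\partial\om_\alpha/\partial p_m$ have full rank. We
write $w_a=\psi_+'\psi_--\psi_-'\psi_+$ for the Wronskian across $\A_a$.

\begin{lemma}\label{lemSard}
(a) Fix $\eps_1,\dots,\eps_d$. For almost every $t$, all the curves with these
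times and filling fractions are nondegenerate.

(b) Near a curve with all $T_e\ne0$, the function $w_a$ divides $X_a-1$ in the
ring of holomorphic functions.
\end{lemma}

\begin{proof}
The solutions that decrease in a given sector form a line. We use the following
theorem \cite{Si,Ba}. Among these $2d+2$ lines, neighbouring ones are different
and at least three are different, and the map from the curve to the configuration
of lines, taken up to linear isomorphism, is locally biholomorphic.

View the sectors as the vertices of a polygon. A corner is a diagonal joining an
even vertex to an odd one, and $T_e\ne0$ means that the two lines are different.
The corners divide the polygon into $d$ quadrilaterals, one for each cut, and
$X_a$ is the cross-ratio of the $a$th quadrilateral. Choose vectors $y,y'$
spanning the lines at the even and at the odd end of one side. The other two
lines of an adjacent quadrilateral are spanned by $y+\xi_ay'$ (even) and
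$y'+\xi'_ay$ (odd), and
\[
X_a^{\pm1}=1-\xi_a\xi_a' .
\]
Passing from each quadrilateral to the next, we obtain coordinates
$(\xi_a,\xi'_a)_{a\le d}\in\C^{2d}\setminus\{0\}$, defined up to
$(\xi,\xi')\mapsto(k\xi,k^{-1}\xi')$. Locally $w_a$ is $\xi_a$ times a
nonvanishing function, which gives (b).

The map $X$ is a submersion except where $\xi_a=\xi_a'=0$ for some $a$. In any
fibre of $X$, this exceptional locus has dimension at most $d-2$, so its
projection to the times has measure zero. The rest of the set \eqref{ff} is a
manifold of dimension $d-1$, on which the degenerate curves are the critical
points of the projection to the times. Sard's theorem gives (a).
\end{proof}

\subsection{The eigenvalue density}

Fix a symmetric branch $L(x,y)$ of $\log(x-y)^2$ on $\A\times\A$ whose imaginary
part extends continuously across the diagonal. This imaginary part is bounded,
because the cuts have limiting directions.

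We call a curve \emph{clean}, for a given system of cuts, if all $T_e\neq0$ and
no $\psi_\alpha$ vanishes on the closure of $D_\alpha$. This is an open
condition. For a clean curve, put
\[
d\mu=\rho\,dx,\qquad
\rho=\frac{\om_--\om_+}{2\pi i}=\frac{w_a}{2\pi i\,\psi_+\psi_-}\quad\text{on }\A_a .
\]
The density is $e^{-V}$ times a function of polynomial growth. The resolvent is
holomorphic off $\A$ and tends to zero at infinity, so Cauchy's formula gives
$\om_\alpha(x)=\int d\mu(y)/(x-y)$ and
$\varphi_\alpha(x)=\exp(-\int\ell_\alpha(x,y)d\mu(y))$. Consequently, the masses
$\eps_a=\mu(\A_a)$ are filling fractions, $p_m=\int x^md\mu$, and
\begin{equation}\label{rho}
\rho(x)=\kappa_a\exp\Bigl(-V(x)+\int L(x,y)\,d\mu(y)\Bigr),\qquad x\in\A_a .
\end{equation}
Here $\kappa_a$ is $w_a/2\pi i$ times the exponential of a linear form in
$\eps_1,\dots,\eps_d$, which comes from the locally constant function
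$\ell_++\ell_--L$.

\section{The $\beta$-ensemble at finite $N$}\label{secexact}

\subsection{The model and its loop equations}

Let $N_a\ge0$, $N=\sum_a N_a$, $\eps_a=\beta N_a$ and $\eps=\beta N$. For
$\Re\beta N>-1/2$, we set
\begin{equation}\label{Z}
Z_N(t,\beta)=\int_{\prod_a\A_a^{N_a}}d\nu,\qquad
d\nu=\exp\Bigl(-\sum_iV(\lambda_i)+\beta\sum_{i<j}L(\lambda_i,\lambda_j)\Bigr)\prod_id\lambda_i .
\end{equation}
Since some $N_a$ may vanish, the integral over a single contour is included. We
have
\begin{equation}\label{upper}
|Z_N|\le e^{CN}\qquad\text{locally uniformly in }(t,\beta N).
\end{equation}
Indeed, $\Im L$ is bounded. For $\Re\beta\ge0$, we use
$|x-y|\le(1+|x|)(1+|y|)$. For $\Re\beta<0$, we integrate over one variable at a
time and bound $\prod_{j<i}|\lambda_i-\lambda_j|^{2\Re\beta}$ by
$1+N^{-1}\sum_{j<i}|\lambda_i-\lambda_j|^{2N\Re\beta}$, which is locally
integrable.

Where $Z_N\ne0$, the correlation functions are the cumulants
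\[
W_n(x_1,\dots,x_n)=\beta\Bigl\langle\sum_i\frac1{x_1-\lambda_i},\dots,
\sum_i\frac1{x_n-\lambda_i}\Bigr\rangle_c .
\]
For $\mathbf m=(m_1,\dots,m_n)$, we write
$W_n[\mathbf m]=\beta\langle\sum_i\lambda_i^{m_1},\dots,\sum_i\lambda_i^{m_n}\rangle_c$
for their coefficients at infinity. Integration by parts with the vector field
$1/(x-\lambda)$ gives the loop equations. With $\hbar=\beta-1$ and
$J=\{x_1,\dots,x_n\}$, they read
\begin{align}
(V'(x)-\hbar\partial_x)W_{n+1}(x,J)={}&P_{n+1}(x;J)+\beta W_{n+2}(x,x,J)
+\sum_{I\subset J}W_{|I|+1}(x,I)W_{n-|I|+1}(x,J\setminus I)\notag\\
&+\sum_{y\in J}\partial_y\frac{W_n(x,J\setminus y)-W_n(y,J\setminus y)}{x-y},\label{loop}
\end{align}
where
\begin{equation}\label{Pn}
P_1=\eps v_0+\sum_{m=1}^{d-1}p_{N,m}v_m,\qquad
P_{n+1}(x;J)=-\sum_{m=1}^{d-1}m\,v_m(x)\,\partial_{t_m}W_n(J)\quad(n\ge1),
\end{equation}
and $p_{N,m}(t)=-\beta m\,\partial_{t_m}\log Z_N=W_1[m]$. Expanding at infinity
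and using induction on $m_1+\dots+m_n$, we see that \emph{each $W_n[\mathbf m]$
is a universal polynomial in $\beta$, $\eps$, $t$ and the $t$-derivatives of
$p_N$}.

\begin{remark}
In \cite{CEM}, the weight is $e^{-N\sqrt\beta V/t_0}$, the parameter is
$\hbar=\frac{t_0}{N}(\sqrt\beta-1/\sqrt\beta)$, and the series runs in
$(t_0/N)^2$. Absorbing the prefactor into $V$ amounts to setting
$t_0/N=\sqrt\beta$. This is why $\hbar=\beta-1$ here, and why the genus is
counted by powers of $\beta$.
\end{remark}

\subsection{Exact quantization of the filling fractions}

Let $H_R$ be the Banach space of bounded holomorphic functions of
$\sigma\in\C^{d-1}$ in the polydisc $|\sigma_m|<R$.

\begin{theorem}\label{thexact}
Let $(t,\eps)$ range over a bounded set. There are a number $R$ and linear
functionals $\Theta_x=\Theta_x(t,\eps,\beta)$ on $H_R$, defined for $x\in\cC_e$
and $|\beta|<1/R$, with the following properties.
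\begin{itemize}
\item[(i)] They are uniformly bounded and holomorphic in $(t,\eps,\beta)$, and
they converge to a functional $\Theta_e$ as $x\to e$.
\item[(ii)] At $\beta=0$, we have
$\Theta_x[\exp(-\sum_mp_m\sigma_m/m)]=x^\eps\varphi_\alpha(x)$, where
$\varphi_\alpha$ belongs to the curve $(t,p,\eps)$.
\item[(iii)] At $\eps_a=\beta N_a$, we have
$\Theta_x[Z_N(t+\beta\sigma)]=x^\eps\int e^{-\beta\sum_i\ell_\alpha(x,\lambda_i)}d\nu$,
and
\begin{equation}\label{exact}
\Theta_e\bigl[Z_N(t+\beta\sigma)\bigr]=c_e\,Z_N(t).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Put $\phi(x)=\int e^{-\beta\sum_i\ell_\alpha(x,\lambda_i)}d\nu$. Integrating by
parts with the vector field $1/(x-\lambda)$, we find that inserting
\[
\sum_i\frac1{(x-\lambda_i)^2}+\beta\Bigl(\sum_i\frac1{x-\lambda_i}\Bigr)^2
-\sum_i\frac{V'(\lambda_i)}{x-\lambda_i}
\]
into this integral gives zero. This holds for large $\Re\beta$, and then for all
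admissible $\beta$ by analyticity. We take the times to be $t+\beta\sigma$, so
that inserting $\beta\sum_i\lambda_i^m$ is the same as applying
$-m\partial_{\sigma_m}$. The identity becomes
\[
\phi''+V'\phi'+\Bigl(\eps v_0-\sum_{m=1}^{d-1}m\,v_m\partial_{\sigma_m}\Bigr)\phi=0 .
\]
For $g=x^\eps\phi$ and $E=e^Vx^{-2\eps}$, this is $(Eg')'=-EQg$ with
\[
Q(x)=\eps\Bigl(v_0-\frac{V'}x\Bigr)+\frac{\eps(\eps+1)}{x^2}
-\sum_{m=1}^{d-1}m\,v_m\partial_{\sigma_m}.
\]
The coefficients of $Q$ are $O(|x|^{d-2})$ on $\cC_e$. For $x\in\cC_e$ and
$\lambda\in\A$, we have $c\le|x-\lambda|/|x|\le C(1+|\lambda|)$. Hence $g$ and
$g'$ are bounded on $\cC_e$ for fixed $N$. By dominated convergence and
\eqref{nea}, $g$ tends to $Z_N$ at $\infty_\alpha$ and to $c_eZ_N$ at $e$. Since
$E$ decreases exponentially at $\infty_\alpha$, two integrations give
\begin{equation}\label{Volt}
g(x)=F-\int_{\infty_\alpha}^xK(x,y)\,Q(y)g(y)\,dy,\qquad
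K(x,y)=\int_y^x\frac{E(y)}{E(z)}\,dz,
\end{equation}
with $F(\sigma)=Z_N(t+\beta\sigma)$. On both end rays of $\cC_e$, the function
$\Re V$ increases in the direction of the path at a rate of order $|z|^d$.
Therefore $|K(x,y)|\le C|y|^{-d}$.

For any $F\in H_R$, we define $\Theta_x[F]$ as the value at $\sigma=0$ of the
iteration series of \eqref{Volt}. By Cauchy's estimate, $K(x,y)Q(y)$ maps
$H_{R'}$ to $H_{R'-R/n}$ with norm at most $C|y|^{-2}(1+n/R)$. The constant does
not depend on $R$, because $|\beta\sigma_m|<1$. Put
$A=C\int_{\cC_e}|y|^{-2}|dy|$. The integration variables are ordered along the
path, so the $n$th term of the series is at most
\[
\frac{A^n}{n!}\Bigl(1+\frac nR\Bigr)^n\|F\|\le \mathrm e^R\Bigl(\frac{\mathrm eA}R\Bigr)^n\|F\| .
\]
The choice $R=2\mathrm eA$ gives (i). The same bound, with $\sup_y\|g(y)\|$ in
place of $\|F\|$, applies to the remainder after $n$ iterations, and this gives
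(iii). At $\beta=0$, the coefficients do not depend on $\sigma$, and on the
exponential in (ii) equation \eqref{Volt} is the integral form of \eqref{phi}.
\end{proof}

\section{Correlation functions}\label{seccorr}

\subsection{The formal solution of the exact equations}

For a holomorphic function $q(t)$ with values in $\C^{d-1}$, put
\begin{equation}\label{G}
G_x[q](t)=\Theta_x\Bigl[\exp\Bigl(-\sum_m\frac{\sigma_m}{m}\int_0^1q_m(t+u\beta\sigma)\,du\Bigr)\Bigr].
\end{equation}
If $Z_N$ has no zeros within the distance $R|\beta|$ of $t$, then \eqref{exact}
becomes
\begin{equation}\label{exact2}
G_e[p_N](t)=c_e .
\end{equation}
At $\beta=0$, we have $G_e[q]=T_e(t,q(t),\eps)$. Through a curve in $\Q$ there
passes a unique local family $p(t)$ with constant filling fractions. We look for
a series $\hat p=p+\beta p^{[1]}+\beta^2p^{[2]}+\cdots$ with $G_e[\hat p]=c_e$.
At order $\beta^j$, the unknown $p^{[j]}$ appears only multiplied by the
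invertible matrix $\partial T/\partial p$. Thus $\hat p$ exists and is unique, and
its coefficients are holomorphic functions on $\Q$. Substituting $\hat p$ for
$p_N$ in the universal polynomials of Sec.~\ref{secexact}, we obtain series
\begin{equation}\label{series}
\sum_{j\ge0}\beta^j\,W_n^{[j]}[\mathbf m]
\end{equation}
whose coefficients are also holomorphic on $\Q$.

\subsection{The sectorwise recursion}

\begin{definition}\label{defrec}
Take a curve in $\Q$ and paths $\cC_e$ that avoid the zeros of the corresponding
$\psi_\alpha$. Deform $t$ and $\hbar$ keeping $\eps$ and the integrals
$\int_{\cC_e}(\om_\alpha-\eps/x)dx$ fixed. Substitute
$W_n=\sum_h\beta^hW_n^{(h)}$ and $p_N=p+\sum_{h\ge1}\beta^hp^{(h)}$ into
\eqref{loop} and \eqref{Pn}, treating $\hbar$ as independent of $\beta$. Set
$W_1^{(0)}=\om_\alpha$. Every other $W_n^{(h)}$ obeys an equation
$(V'-2\om_\alpha-\hbar\partial_x)W=f$ in its first variable, and we take
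\begin{equation}\label{solve}
W(x)=-\frac1{\hbar\,\psi_\alpha^2(x)}\int_{\infty_\alpha}^xf(y)\,\psi_\alpha^2(y)\,dy .
\end{equation}
The vectors $p^{(h)}$ are fixed by the conditions $\int_{\cC_e}W_1^{(h)}dx=0$.
\end{definition}

This is the recursion of \cite[Sec.~5]{CEM}, with the polynomials $P_{n+1}$
written by means of the variational formula of \cite[Sec.~6]{CEM}. For a
sectorwise function of order $x^{-2}$, the integral from $\infty_\alpha$ to a
neighbouring odd infinity along a distant path is zero. Hence the vanishing of
the integrals over the $\cC_e$ is the vanishing of the $\A$-periods.

\begin{theorem}\label{thident}
Put $\hbar=\beta-1$ in $\sum_h\beta^hW_n^{(h)}$ and expand in powers of $\beta$.
The resulting series are symmetric in their arguments, all their terms except the
leading term of $W_1$ have vanishing periods, and their coefficients at infinity
are the series \eqref{series}. In particular, these coefficients do not depend on
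the choice of the paths.
\end{theorem}

\begin{proof} See Appendix~\ref{appident}. \end{proof}

\section{The large $N$ expansion}\label{secmain}

Write $\beta=s/N$, and let $\Omega=\{(t,s):t\in\C^{d-1},\ \Re s>-1/2\}$.

\begin{theorem}\label{thmain}
Fix a system of cuts, and let $N\to\infty$ in such a way that all the ratios
$N_a/N$ converge. Let $\mathcal K\subset\Omega$ be compact and let $\eta>0$.
There are a compact set $\Q_0\subset\Q$ and, for all large $N$, sets
$E_N\subset\mathcal K$ of Lebesgue measure less than $\eta$ with the following
property. For each $(t,s)\in\mathcal K\setminus E_N$, we have $Z_N\ne0$, and
there is a curve in $\Q_0$ with the times $t$ and the filling fractions
$\beta N_a$ on which
\begin{equation}\label{main}
\Bigl|\,W_n[\mathbf m]-\sum_{j<k}\beta^j\,W_n^{[j]}[\mathbf m]\,\Bigr|\le C_{\mathbf m,k}\,N^{-k}
\qquad\text{for all }n,\ \mathbf m,\ k .
\end{equation}
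The constants do not depend on $N$, $t$ or $s$.
\end{theorem}

By Theorem~\ref{thident}, the series in \eqref{main} is the topological expansion
of \cite{CEM} at $\hbar=\beta-1$. Since $\Q_0$ is compact, it contains only a
bounded number of curves with given times and filling fractions.

\subsection{From the absence of zeros to all orders}

Put $r=N^{-2/3}$, and let $B(t,r)$ be the polydisc of radius $r$ in the times.

\begin{lemma}\label{lemboot}
Suppose that, along a sequence $N\to\infty$, we have $t_N\to t$ and
$\beta N_a\to\eps_a$. Suppose that $Z_N$ has no zeros in $B(t_N,r)$ and that
$p_N\to p$ uniformly there, where $(t,p,\eps)\in\Q$ has the filling fractions
$\eps_a$. Then \eqref{main} holds at $t_N$, on the nearby curve with the times
$t_N$ and the filling fractions $\beta N_a$.
\end{lemma}

\begin{proof}
Let $\tilde p$ be the sum of the first $k$ terms of $\hat p$, for the filling
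fractions $\beta N_a$. It is holomorphic and bounded in a fixed neighbourhood of
$t$, and $G_e[\tilde p]=c_e+O(N^{-k})$. Put $\Delta=p_N-\tilde p$.

The value $G_e[q](\tau)$ is a holomorphic function of $\tau$, $\eps$, $\beta$ and
of the element $\int_0^1q(\tau+u\beta\sigma)du$ of $H_R^{d-1}$. For $q=p_N$ and
for $q=\tilde p$, this element tends to the constant $p$. The difference of the
two elements is the constant $\Delta(\tau)$ plus an error of norm
$O(|\beta|\sup|\partial_t\Delta|)$, where the supremum is over
$B(\tau,R|\beta|)$. Subtracting the equation for $\tilde p$ from \eqref{exact2},
we obtain
\[
\Bigl(\frac{\partial T}{\partial p}+o(1)\Bigr)\Delta(\tau)
=O\bigl(N^{-1}\sup|\partial_t\Delta|\bigr)+O(N^{-k}).
\]
Cauchy's estimate now gives, for fixed $0<\theta'<\theta\le1$,
\[
\sup_{B(t_N,\theta'r)}|\Delta|\le CN^{-1/3}\sup_{B(t_N,\theta r)}|\Delta|+CN^{-k}.
\]
After $3k$ such steps, $\Delta=O(N^{-k})$ on $B(t_N,r/2)$. Each derivative at
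$t_N$ costs a factor $N^{2/3}$, which is harmless because $k$ is arbitrary. Hence
$p_N$ and all its derivatives have the asymptotic series given by $\hat p$, and
so do the universal polynomials $W_n[\mathbf m]$.
\end{proof}

\subsection{Proof of Theorem \ref{thmain}}

\emph{Step 1: compactness.} The functions $u_N=N^{-1}\log|Z_N(t,s/N)|$ are
plurisubharmonic on the connected set $\Omega\subset\C^d$. By \eqref{upper}, they
are locally uniformly bounded above. At $t=0$, $s=0$, we have
$Z_N=\prod_a(\int_{\A_a}e^{-V}dx)^{N_a}$, and each of these integrals is a
nonzero multiple of the difference of two distinct roots of unity. So $u_N(0,0)$
is bounded below. By the compactness theorem for subharmonic functions
\cite[Theorems 4.1.8 and 4.1.9]{Ho}, $u_N$ and $\nabla u_N$ are bounded in
$L^1_{\rm loc}(\Omega)$, and the Laplacians of the $u_N$ have locally bounded
mass.

\emph{Step 2: the zeros are sparse.} By the Poincar\'e--Lelong formula, the zero
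set of $Z_N$ has area $O(N)$ in a neighbourhood of $\mathcal K$. By Lelong's
inequality \cite{Ch}, it has area at least $cr^{2d-2}$ in each ball of radius $r$
centred at one of its points. It is therefore covered by $O(Nr^{2-2d})$ balls of
radius $2r$. The points of $\mathcal K$ whose polydisc of radius $4r$ in $\C^d$
meets the zero set thus have measure $O(Nr^2)=O(N^{-1/3})$.

At any other point, $p_{N,m}=-2sm\,\partial_{t_m}u_N$ is holomorphic in this
polydisc. Its supremum over $B(t,2r)$ is at most a constant times the mean of
$|\nabla u_N|$ over the polydisc. The integral of this mean over $\mathcal K$ is
bounded by Step~1. By Chebyshev's inequality, there is a number $M$ such that,
for large $N$ and outside a set of measure less than $\eta/2$,
\begin{equation}\label{good}
Z_N\neq0\quad\text{and}\quad|p_N|\le M\qquad\text{on }B(t,2r).
\end{equation}

\emph{Step 3: degenerate curves.} Consider the points $(t,s)\in\mathcal K$ for
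which some curve with the times $t$, the filling fractions $s\lim N_a/N$ and
$|p|\le M$ is degenerate. They form a compact set, which has measure zero by
Lemma~\ref{lemSard}(a) and Fubini's theorem. Choose an open neighbourhood of it
of measure less than $\eta/2$. Let $E_N$ consist of the points of $\mathcal K$
that lie in this neighbourhood, have $s=0$, or violate \eqref{good}.

\emph{Step 4: conclusion.} Take any points
$(t_N,s_N)\in\mathcal K\setminus E_N$, and pass to a subsequence along which
$(t_N,s_N,p_N(t_N))\to(t,s,p)$. On $B(t_N,r)$, we have $|\partial_tp_N|\le M/r$.
Hence \eqref{exact2} gives
\[
T_e(\tau,p_N(\tau),s_N)=c_e+O(N^{-1/3}),\qquad\tau\in B(t_N,r).
\]
So all limit values of $p_N$ on these polydiscs are solutions of the limiting
equations \eqref{ff} of modulus at most $M$. By Step~3, these solutions are
nondegenerate, and hence finite in number. As the polydiscs are connected,
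$p_N\to p$ uniformly, and Lemma~\ref{lemboot} applies.

To each point of $\mathcal K\setminus E_N$ we attach the solution of \eqref{ff}
nearest to $p_N(t)$. We have shown that every sequence of such points has a
subsequence along which these curves exist, converge in $\Q$ and satisfy
\eqref{main}. The possible limits lie in a fixed compact subset of $\Q$, and we
take for $\Q_0$ a compact neighbourhood of it. The uniformity of the constants
follows by contradiction. \hfill$\square$

\section{Positive curves}\label{secpos}

For a clean curve with all $\kappa_a\ne0$, we define the leading free energy by
\begin{equation}\label{F0}
\F_0=-\int V\,d\mu+\frac12\iint L\,d\mu\,d\mu-\int(\log\rho-1)\,d\mu .
\end{equation}

\begin{definition}
A curve is \emph{positive} if, after an isotopy of the cuts, it is clean and
$d\mu>0$ on every cut.
\end{definition}

\begin{theorem}\label{thpos}
Let $(t,p,\eps)$ be a positive curve with the masses $\eps_a$.
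\begin{itemize}
\item[(i)] The curve is nondegenerate.
\item[(ii)] Let $\beta>0$ and $\beta N_a=\eps_a+O(1/N)$. Then $Z_N(t)\ne0$ for
large $N$, and \eqref{main} holds on the nearby curve with the times $t$ and the
filling fractions $\beta N_a$. Moreover,
\[
\beta\log\Bigl|Z_N\Big/\prod_a\beta^{N_a}N_a!\Bigr|\longrightarrow\Re\F_0 .
\]
\item[(iii)] No other positive curve has the same times, masses and isotopy class
of cuts.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is the analogue of Riemann's bilinear inequality. Let $\delta p$ lie in
the kernel of $\partial T/\partial p$. The corresponding variation $\delta\mu$
has mass zero on every cut. By \eqref{rho}, the bounded function
$f=\delta\rho/\rho$ differs from $\int L(x,y)\delta\mu(y)$ by a constant on each
cut. Since $\Im L$ is real and symmetric,
\[
\int|f|^2d\mu=\Re\iint L\,\delta\mu\,\overline{\delta\mu}
=2\iint\log|x-y|\,\delta\mu(y)\,\overline{\delta\mu(x)}\le0 .
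\]
The last inequality is the positivity of the logarithmic energy at total mass
zero. Thus $\delta\mu=0$ and $\delta p=0$. Part (ii) is proved in
Appendix~\ref{apppos}. It shows that $p=\lim p_N(t)$, which implies (iii).
\end{proof}

\section{The singular part of the free energy}\label{secfree}

Varying \eqref{F0} and using \eqref{rho}, we obtain
\begin{equation}\label{dF0}
d\F_0=-\sum_{m=1}^{d-1}\frac{p_m}{m}\,dt_m-\sum_{a=1}^d\log\kappa_a\,d\eps_a .
\end{equation}
These are the defining relations of $\F_0$ in \cite{CEM}: up to normalization,
$\log w_a$ is the regularized period of the resolvent between $\infty_-$ and
$\infty_+$. All curves near the origin of $\C^{2d-1}$ are clean, since
$\varphi_\alpha=1$ at the origin. The form \eqref{dF0} is therefore closed there,
and by analytic continuation it is closed everywhere. It defines $\F_0$ as a
multivalued function on $\Q$, where $t$ and the $\eps_a$ are local coordinates.

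\begin{theorem}\label{thlocal}
Near any curve in $\Q$, there is a set $I$ of indices $a$, for each of which
$\eps_a$ takes an integer value $k_a$ at that curve, such that
$\F_0+\sum_{a\in I}(\eps_a-k_a)\log(\eps_a-k_a)$ is holomorphic.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemSard}(b) and \eqref{X}, each $\kappa_a$ is either nonvanishing
or equal to $\eps_a-k_a$ times a nonvanishing function. It remains to integrate
\eqref{dF0}.
\end{proof}

This is exactly the singularity of $\int\log\Gamma$ at a pole of $\Gamma$. To say
which integers occur, we must specify the branch. Call a potential $V_0$ of the
form \eqref{V} \emph{generic} if its critical points $x_1,\dots,x_d$ are simple
and its critical values have different imaginary parts. Take as $\A_a$ the curve
through $x_a$ on which $V_0-V_0(x_a)\ge0$. Weak coupling means
\[
V(x)=\Lambda V_0\bigl(\Lambda^{-1/(d+1)}x\bigr),\qquad\Lambda\to+\infty .
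\]

\begin{theorem}\label{thweak}
Let $V_0$ be generic and let $M>0$. For all large $\Lambda$, the curve $P=0$
extends to a holomorphic family of curves in $\Q$, parametrized by the filling
fractions in the polydisc $|\eps_a|<M$, with the following properties.
\begin{itemize}
\item[(i)] The difference
\[
\F_0-\sum_{a=1}^d\int^{\eps_a}\log\Gamma(u)\,du
\]
is holomorphic in the whole polydisc.
\item[(ii)] For fixed $\eps_a\in(0,M)$, the curve is positive when $\Lambda$ is
large enough. Theorem~\ref{thpos} then applies to it.
\end{itemize}
\end{theorem}

\begin{proof} See Appendix~\ref{appweak}. \end{proof}

\begin{remark}
Part (i) is the conjecture of \cite[Appendix D]{CEM}. The variable
$\tilde\eps_a/\hbar$ is oriented there so that the Gaussian singularities lie at
$0,-1,-2,\dots$, and it is our $\eps_a$. The printed conjecture has an extra
factor $1/2$. This factor is absent from the Gaussian computation in the same
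appendix and must be dropped. The origin of the Gamma function, a reduction to
Weber's equation at a double turning point, is familiar from the exact WKB method
\cite{DDP}.
\end{remark}

\section{Conclusion}

We have shown that the quantum curves of \cite{CEM} govern the convergent
$\beta$-ensemble integrals, including those in which the integrand oscillates.
The correspondence is summarized in the table.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & {\bf finite $N$} & {\bf quantum curve}\\
\hline
accessory parameters & $-\beta m\,\partial_{t_m}$ & $p_m$\\
wave function & $e^{V/2}\langle\prod_i(x-\lambda_i)^{-\beta}\rangle$ & $\psi_\alpha(x)$\\
filling fractions & $\Theta_e[Z_N]=c_eZ_N$ & $T_e=c_e$\\
\hline
\end{tabular}
\end{center}

What remains open is the choice of the curve away from the positive ones. We
expect that $N^{-1}\log|Z_N|$ converges in $L^1_{\rm loc}(\Omega)$, so that the
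choice is independent of $N$ and changes only across the limiting locus of zeros.
We have not proved this. Nor have we determined the terms of $\log Z_N$ that are
independent of the times, beyond the leading one in Theorem~\ref{thpos}. The
argument of Sec.~\ref{secmain} uses only the bound \eqref{upper}, a lower bound
at one point, and local equations that are generically nondegenerate. It may
therefore be useful for logarithmic potentials and for multi-matrix models.

\appendix

\section{Proof of Theorem \ref{thident}}\label{appident}

\emph{Bounds.} We work in neighbourhoods
$\{\operatorname{dist}(x,\cC_e)<\delta|x|\}$ that contain no zeros of
$\psi_\alpha$. If $f=O(x^{d-2})$ there, then \eqref{solve} is the only solution
of polynomial growth at $\infty_\alpha$, and it is $O(x^{-2})$ at both ends of
the path. We use induction on $2h+n$, decreasing $\delta$ at each step and
applying Cauchy's estimate to the last sum in \eqref{loop} and to the
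$t$-derivatives. It shows that every term other than $\om_\alpha$ is
$O(\prod_ix_i^{-2})$, locally uniformly in the parameters. So all the integrals
below converge.

Define series $\widehat W_n$ in $\beta$ by solving \eqref{loop} and \eqref{Pn}
with $\hbar=\beta-1$ and $p_N=\hat p$, order by order, by means of \eqref{solve}.
No period conditions are imposed. The same bounds hold. The germs of the
coefficients near $\infty_\alpha$ depend holomorphically on the curve in $\Q$.

\emph{Step 1.} We claim that the $\widehat W_n$ are symmetric and that
\begin{equation}\label{cum}
\log G_x[\hat p]=\sum_{n\ge1}\frac{(-1)^n\beta^{n-1}}{n!}
\int_{\infty_\alpha}^x\!\!\cdots\!\int_{\infty_\alpha}^x
\Bigl(\widehat W_n(y_1,\dots,y_n)-\delta_{n1}\frac{\eps}{y_1}\Bigr)\,dy_1\cdots dy_n .
\end{equation}
Fix the integers $N_a$, and let $t$ and $\beta$ be small. Then $Z_N\ne0$, and the
true $p_N$ and $W_n$ are holomorphic in $\beta$ and vanish at $\beta=0$. The
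$W_n$ are symmetric. They satisfy \eqref{cum}, which for them is the cumulant
expansion of the average in Theorem~\ref{thexact}(iii).

The first order of \eqref{exact2} in $\beta$, at the origin of $\C^{2d-1}$, is
\[
\sum_m\frac{\partial T_e}{\partial p_m}\sum_aN_a
\frac{\int_{\A_a}x^me^{-V}dx}{\int_{\A_a}e^{-V}dx}
+N\frac{\partial T_e}{\partial\eps}=-2\pi i\sum_an_{ea}N_a .
\]
Moving one eigenvalue from $\A_a$ to $\A_b$ and using \eqref{unit}, we see that
the image of $\partial T/\partial p$ contains every unit vector. Hence the origin
lies in $\Q$. So $\Q$ is the complement of a proper analytic subset of
$\C^{2d-1}$, and it is connected.

Expand $\hat p$ and $\widehat W_n$ near the origin as power series in
$\eps_1,\dots,\eps_d,\beta$, and substitute $\eps_a=\beta N_a$. We obtain power
series in $\beta$, without constant term, that solve \eqref{exact2} and
\eqref{loop}. Such solutions are unique, so they are the Taylor series of the
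true $p_N$ and $W_n$. Now a power series in $\eps_1,\dots,\eps_d,\beta$ that
vanishes under all these substitutions is zero, since each of its homogeneous
parts gives a polynomial vanishing at all nonnegative integer points. The claim
therefore holds near the origin, for arguments near $\infty_\alpha$. It extends
analytically first to all of $\Q$ and then along $\cC_e$.

\emph{Step 2.} Put
$Y_n(J)=\int_{\cC_e}\bigl(\widehat W_{n+1}(J,y)-\delta_{n0}\,\eps/y\bigr)dy$.
Write \eqref{loop} with the additional spectator $y$ and integrate over
$y\in\cC_e$. The term with $\partial_y$ is the derivative of a function that
vanishes at both ends, so it drops out. What remains is
\begin{align*}
(V'-\hbar\partial_x)Y_{n+1}(x,J)={}&-\sum_mm\,v_m\partial_{t_m}Y_n(J)+\beta Y_{n+2}(x,x,J)\\
&+2\sum_{I\subset J}\widehat W_{|I|+1}(x,I)\,Y_{n-|I|+1}(x,J\setminus I)
+\sum_{z\in J}\partial_z\frac{Y_n(x,J\setminus z)-Y_n(J)}{x-z}.
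\end{align*}
This system is linear, and $Y_0$ enters it only through $\partial_tY_0$. Suppose
that $\partial_tY_0=O(\beta^j)$. By induction on the power of $\beta$ and then on
$n$, the uniqueness of \eqref{solve} gives $Y_n=O(\beta^j)$ for all $n\ge1$.
Letting $x\to e$ in \eqref{cum}, we obtain $\log c_e=-Y_0+O(\beta^{j+1})$, so
that $\partial_tY_0=O(\beta^{j+1})$. Starting from $j=0$, we conclude that
$Y_n=0$ for $n\ge1$ and that $Y_0$ is independent of $\beta$. Thus the periods
vanish.

\emph{Step 3.} The series of Definition~\ref{defrec}, expanded at
$\hbar=\beta-1$, solve the same equations \eqref{loop} and \eqref{Pn} as the
$\widehat W_n$. They have the same leading term and the same periods of $W_1$. We
compare the coefficients of $\beta^j$ in $W_n$ by induction on $2j+n$. A
difference can first arise only from a change $\delta p$ in the coefficient of
$\beta^j$ in $P_1$. It adds $\sum_m\delta p_m\,\partial\om_\alpha/\partial p_m$
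to $W_1$, and by \eqref{Tint} it changes the periods by
$-\sum_m\delta p_m\,\partial\log T_e/\partial p_m$. Nondegeneracy forces
$\delta p=0$. So the two families of series coincide. Their coefficients at
infinity are the universal polynomials evaluated on $\hat p$. \hfill$\square$

\section{Proof of Theorem \ref{thpos}(ii)}\label{apppos}

As in \cite{GKL}, the phase of the integrand reduces to a quadratic form in
Gaussian fluctuations. Here the reference measure is a product measure.

Let the $\lambda_i$ be independent, with $N_a$ of them distributed according to
$\mu_a=\eps_a^{-1}\mu|_{\A_a}$. For $\tau\in B(t,2r)$, equation \eqref{rho} gives
\[
Z_N(\tau)=\prod_a\Bigl(\frac{\eps_a}{\kappa_a}\Bigr)^{N_a}\E\,e^H,\qquad
H=\beta\sum_{i<j}L(\lambda_i,\lambda_j)
-\sum_i\Bigl(\int L(\lambda_i,y)d\mu(y)+(V_\tau-V_t)(\lambda_i)\Bigr).
\]
For a symmetric kernel $k$, let $k^\circ$ be the kernel centred in each variable
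with respect to $\mu_a$ on each cut. Then
\[
H=\E H+\sum_if_N(\lambda_i)+\beta\sum_{i<j}L^\circ(\lambda_i,\lambda_j),
\]
where
\[
\E H=-\frac1{2\beta}\iint L\,d\mu\,d\mu-\frac1\beta\sum_m\frac{p_m}{m}(\tau_m-t_m)+O(1).
\]
The function $f_N$ is centred. Since $\beta N_a-\eps_a=O(1/N)$, it satisfies
$|f_N(x)|\le Cr(1+|x|^{d-1})$. As $Nr^2\to0$, the sum $\sum_if_N(\lambda_i)$
tends to zero in probability and has bounded exponential moments of every order.

\emph{Exponential moments.} We claim that, for each $q>0$,
\begin{equation}\label{expm}
\sup_N\E\exp\Bigl(q\beta\sum_{i<j}\Re L^\circ(\lambda_i,\lambda_j)\Bigr)<\infty .
\end{equation}
Bounds of this type are known for point vortices, see \cite{GR}. Write
$\Re L=k_1-k_2$ with $k_1=\log(|x-y|^2+\delta^2)$ and
$k_2=\log(1+\delta^2|x-y|^{-2})$. By H\"older's inequality, it suffices to treat
the two parts separately, for one value of $\delta$ that depends on $q$.

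The kernel $k_1$ is conditionally negative definite, so
$\sum_{i,j}k_1^\circ(\lambda_i,\lambda_j)\le0$. Hence
\[
\beta\sum_{i<j}k_1^\circ(\lambda_i,\lambda_j)\le-\frac\beta2\sum_ik_1^\circ(\lambda_i,\lambda_i)
\le\frac{C_\delta}N\sum_i\log(2+|\lambda_i|),
\]
and this has bounded exponential moments.

For $\delta\le1$, we have $k_2^\circ\ge-C$ and
$\sup_x\|k_2^\circ(x,\cdot)\|^2_{L^2(\mu)}\le C\delta$. The variables
$\zeta_j=-q\beta\sum_{i<j}k_2^\circ(\lambda_i,\lambda_j)$ are martingale
differences, and they are bounded above. Put
$\Sigma_j=\sum_{i<j}k_2^\circ(\lambda_i,\cdot)\in L^2(\mu)$. Then
$\E[e^{2\zeta_j}\mid\lambda_1,\dots,\lambda_{j-1}]\le\exp(C\|\Sigma_j\|^2/N^2)$,
with $C$ independent of $\delta$. The Cauchy--Schwarz and Jensen inequalities
give
\[
\bigl(\E e^{\sum_j\zeta_j}\bigr)^2\le\E\exp\Bigl(\frac{C}{N^2}\sum_j\|\Sigma_j\|^2\Bigr)
\le\max_j\E\exp\bigl(C\|\Sigma_j\|^2/N\bigr).
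\]
The variable $\|\Sigma_j\|$ has mean $O(\sqrt{N\delta})$. By the bounded
differences inequality, it is sub-Gaussian with variance $O(N\delta)$. So the
right-hand side is bounded when $\delta$ is small, and \eqref{expm} follows.

\emph{The limit.} The kernel $L^\circ$ defines a Hilbert--Schmidt operator on
$L^2(\mu)$ whose real part is nonpositive. Approximate it in $L^2$ by its
conditional expectations $L_l$ on finite partitions of the cuts. These have the
same properties and finite rank. By the central limit theorem,
$\beta\sum_{i<j}L_l(\lambda_i,\lambda_j)$ converges in law to a centred quadratic
form $Q_l$ in Gaussian variables, and
\[
\E e^{Q_l}=\bigl(\det(1-L_l)\,e^{\operatorname{tr}L_l}\bigr)^{-1/2},\qquad
|\E e^{Q_l}|\ge e^{-\|L^\circ\|^2/4},\qquad
\E|e^{Q_l}|^2\le e^{\|L^\circ\|^2}.
\]
Here $\|L^\circ\|$ is the Hilbert--Schmidt norm. Replacing $L^\circ$ by $L_l$
changes the sum by $O(\|L^\circ-L_l\|)$ in mean square norm, uniformly in $N$.
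Hence $\beta\sum_{i<j}L^\circ(\lambda_i,\lambda_j)$ converges in law to
$Q=\lim Q_l$, and $D=\E e^Q$ is not zero. By \eqref{expm}, the expectations
converge as well:
\[
Z_N(\tau)=\prod_a\Bigl(\frac{\eps_a}{\kappa_a}\Bigr)^{N_a}e^{\E H}\,\bigl(D+o(1)\bigr)
\qquad\text{uniformly on }B(t,2r).
\]
So $Z_N$ has no zeros there, and Cauchy's estimate gives $p_N=p+O(\beta/r)$ on
$B(t,r)$. Lemma~\ref{lemboot} yields \eqref{main}. Finally, \eqref{rho} shows
that $\F_0=-\frac12\iint L\,d\mu\,d\mu-\sum_a\eps_a\log\kappa_a+\eps$, and
Stirling's formula gives the last assertion. \hfill$\square$

\section{Proof of Theorem \ref{thweak}}\label{appweak}

We rescale $x$ so that $V=\Lambda V_0$. This multiplies the $\psi_\alpha$ and the
$w_a$ by nonvanishing entire functions of $\eps$. The complement of the cuts is
swept out by the lines $\Im V={\rm const}$ that issue from the even infinities.
Hence the cuts form a system in our sense, and $z=V(x)$ maps each sheet
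conformally onto the plane slit along the rays $z_a+[0,\infty)$, where
$z_a=V(x_a)$ and $a$ runs over the cuts that bound the sheet. The slits are at
distances of order $\Lambda$ from each other. Let $\delta(z)$ be the distance
from $z$ to their tips.

Write $P=V'b$ with $b=\sum_ag_a/(x-x_a)$. The $g_a$ are linear coordinates in
place of $(p,\eps)$, and $\sum_ag_a=\eps$. All estimates below are uniform for
bounded $g$.

\emph{Away from the critical points.} Put $\varphi_\alpha=\Pi_\alpha y_\alpha$
with $\Pi_\alpha=\exp(-\sum_ag_a\ell_\alpha(x,x_a))$. Equation \eqref{phi}
becomes
\[
y_{zz}+\Bigl(1+\frac{V''-2bV'}{V'^2}\Bigr)y_z+\frac{b^2-b'}{V'^2}\,y=0 .
\]
Uniformly in $\Lambda$, the two fractions are $O(\delta^{-1})$ and
$O(\delta^{-2})$, as one checks near the points $x_a$ and near infinity. Consider
a path from $\infty_\alpha$ on which $|d\Im z|\le d\Re z$ and $\delta\ge R$, with
$R$ large. Along it $\int\delta^{-2}|dz|=O(1/R)$, and the kernel of the Volterra
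equation for $y_\alpha$ is bounded. Therefore
\begin{equation}\label{est}
y_\alpha=1+O(R^{-1}),\qquad\partial_zy_\alpha=O(R^{-2}).
\end{equation}
We apply this to the horizontal line halfway between two neighbouring slits,
where $R$ is of order $\Lambda$. We obtain
$T_e=\exp(-2\pi i\sum_an_{ea}g_a)\,(1+O(1/\Lambda))$. So the filling fractions
can be chosen holomorphic in $g$, with $\eps_a=g_a+O(1/\Lambda)$, and they vanish
at $g=0$. For large $\Lambda$, this map has a holomorphic inverse on the polydisc
$|\eps_a|<M+1$. This gives the required family, and its curves are nondegenerate.

\emph{Near a critical point.} Put $\xi=V''(x_a)^{1/2}(x-x_a)$, with the sign for
which $\Re\xi$ increases along $\A_a$ at $x_a$. As $\Lambda\to\infty$, equation
\eqref{phi} converges locally uniformly to $f''+\xi f'+g_af=0$. We apply
\eqref{est} on the two lines $z\in z_a-[R,\infty)$. It shows that $\varphi_\pm$,
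divided by the exponential of a linear form in $g$, converges to the solution
that is asymptotic to $(\mp i\xi)^{-g_a}$ at $\pm i\infty$. This solution is
\[
f_\pm(\xi)=\frac1{\Gamma(g_a)}\int_0^\infty u^{g_a-1}e^{-u^2/2\pm iu\xi}\,du,
\]
continued analytically in $g_a$. Evaluation at $\xi=0$ and the duplication
formula give
\begin{equation}\label{Weber}
f_+'f_--f_-'f_+=\frac{i\sqrt{2\pi}}{\Gamma(g_a)}\,e^{-\xi^2/2}.
\end{equation}

\emph{Proof of (i).} By \eqref{Weber}, $\kappa_a$ times a nonvanishing
holomorphic function converges uniformly to $1/\Gamma(\eps_a)$. By
Lemma~\ref{lemSard}(b), the zero divisor of $\kappa_a$ is a union of hyperplanes
$\eps_a=k\in\mathbb Z$, each of multiplicity one. By Hurwitz's theorem, for large
$\Lambda$ and $|k|<M$, exactly those with $k\le0$ occur. So
$\kappa_a\Gamma(\eps_a)$ is holomorphic and nonvanishing in the polydisc
$|\eps_a|<M$, and it has a holomorphic logarithm there. Integrating \eqref{dF0}
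proves (i).

\emph{Proof of (ii).} For $g_a>0$ and real $\xi$, we have $f_-=\overline{f_+}$,
so $f_\pm$ have no real zeros by \eqref{Weber}. They have no zeros near infinity
in the closed half-planes $\pm\Im\xi\ge0$, and $f_\pm=1$ at $g_a=0$. By
continuity in $g_a$, they have no zeros in these half-planes at all. The limiting
density $e^{-\xi^2/2}/(\sqrt{2\pi}\,\Gamma(g_a)|f_+|^2)$ is positive, and by
Cauchy's formula its mass is $g_a$. It is the Askey--Wimp density \cite{AW}.

Around each half of $\A_a$, consider the half-strip $|\Im(z-z_a)|\le B$,
$\Re(z-z_a)\ge R$, where $1\ll B\ll R\ll\Lambda$. Every point of an adjacent
sheet with $\delta\ge R$, and every point of these half-strips, can be reached by
a path of the above kind on which $\delta\ge R/10$. By \eqref{est} and the
convergence to $f_\pm$, the functions $\psi_\pm$ have no zeros in their sheets,
in the half-strips, or in a thin neighbourhood of the part of the cut between the
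half-strips.

In a half-strip, write $\pm\rho\,dx=e^{-k(z)}dz$, where the sign accounts for the
orientation. Then $k=z+\log(V'\Pi_+\Pi_-y_+y_-)+{\rm const}$. Thus
$k'=1+O(1/R)$, and $k'\to1$ at infinity. The arguments of the $x-x_b$ vary in
bounded intervals along the half-strip. Also $\Im g_b=O(1/\Lambda)$ and
$\sum_b\Im g_b=0$, and at $z=z_a+R$ the form $e^{-k}dz$ tends to a positive one.
Hence $|\Im k-\Im(z-z_a)|\le B_0$, with $B_0$ independent of $B$, $R$ and
$\Lambda$. We choose $B\ge B_0+2$. The tail mass is
\[
m(z)=\int_z^{z+\infty}e^{-k}\,dz=e^{-k(z)}\bigl(1+O(1/R)\bigr),
\]
and $(\log m)'=-1+O(1/R)$. So the line $\arg m=0$ is a graph over the whole axis
of the half-strip, and $m$ decreases to zero along it. Its tangent tends to the
horizontal direction at infinity.

These estimates also show that the mass of the tails is uniformly small for large
$R$. Hence the primitive $\Phi$ of $\rho$, taken from the beginning of the cut,
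converges to the primitive of the limiting density, locally uniformly near the
real $\xi$-axis. The total mass $\int_{\A_a}\rho\,dx$ tends to $\eps_a$, and by
\eqref{X} it is congruent to $\eps_a$ modulo integers. So it equals $\eps_a$ for
large $\Lambda$. The two tail lines are therefore parts of the set $\Im\Phi=0$,
and the arc of this set that lies near the real $\xi$-axis joins them. We obtain
a curve isotopic to $\A_a$ on which $\rho\,dx>0$. These $d$ curves are disjoint,
because the slits are far apart, and the new sheets contain no zeros. Hence the
quantum curve is positive. \hfill$\square$

\end{document}
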